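\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Thin right-angled Coxeter groups without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Douba's theorem that each irreducible right-angled Coxeter group of rank $n\geq 3$ is isomorphic to a thin subgroup of a uniform arithmetic lattice in an indefinite orthogonal group in $n$ variables. One elementary inequality shows both that the representation is faithful and that its image has infinite index.
\end{abstract}

\maketitle

A subgroup of a lattice $\Gamma$ in a semisimple real algebraic group $G$ is called {\it thin} when it has infinite index in $\Gamma$ and is nevertheless Zariski-dense in $G$. Examples include the surface subgroups found by Kahn--Markovic \cite{KM} and the hyperbolic manifold groups found by Ballas--Long \cite{BL}, who asked which groups can occur in this way. Building on an unpublished argument of Agol, Douba \cite{Dou} supplied a large class of such groups. The purpose of this note is to give a simpler proof of his result.

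\begin{theorem}[Douba]\label{main}
Let $W$ be an irreducible right-angled Coxeter group on $n\geq 3$ vertices. There are integers $p,q\geq 1$ with $p+q=n$ and a uniform arithmetic lattice in $\mathrm{O}(p,q)$ that has a thin subgroup isomorphic to $W$.
\end{theorem}

We keep Douba's construction and simplify its verification. In \cite{Dou}, faithfulness comes from Vinberg's theory of reflection groups \cite{Vin}, and Zariski density from the work of Benoist--de la Harpe \cite{BdlH}. Infinite index is deduced from Weil's local rigidity theorem by deforming the representation, with a separate argument for $n=3$. Here Lemma~\ref{growth} replaces both Vinberg's theory and local rigidity, all $n\geq 3$ are treated together, and Zariski density is proved in full. Apart from basic Lie theory, the only result we quote is the classical construction of uniform arithmetic lattices.

Let $\Sigma$ be the Coxeter diagram of $W$. This is a connected graph on the vertices $1,\ldots,n$, and we write $i\sim j$ when $i$ and $j$ are adjacent. Thus $W$ is presented by involutions $\gamma_1,\ldots,\gamma_n$ with the relations $\gamma_i\gamma_j=\gamma_j\gamma_i$ for $i\not\sim j$. We number the vertices so that $1\sim 2$, and denote by $\ell(w)$ the word length of $w\in W$.

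Let $A$ be the adjacency matrix of $\Sigma$, and let $d>1$ be a real number, to be chosen later, for which $M=I-dA$ is invertible. Put $B(u,v)=u^TMv$, and let $G\subset\mathrm{GL}_n(\R)$ be the orthogonal group of $B$. The reflection $s_i\in G$ in the standard basis vector $e_i$ is the map $v\mapsto v-2B(v,e_i)e_i$, so that
\begin{equation}\label{refl}
s_ie_j=\begin{cases}-e_i & \text{if } j=i,\\ e_j+2d\,e_i & \text{if } j\sim i,\\ e_j & \text{otherwise.}\end{cases}
\end{equation}
Reflections in orthogonal vectors commute, so $\gamma_i\mapsto s_i$ defines a homomorphism $\sigma:W\to G$. For a row vector $x=(x_1,\ldots,x_n)$, write $S(x)=x_1+\cdots+x_n$.

\begin{lemma}\label{growth}
If all entries of the row vector $x$ are at least $1$, then
\[
S\bigl(x\sigma(w)\bigr)\geq S(x)+(2d-2)\,\ell(w)\qquad\text{for all } w\in W.
\]
In particular, $\sigma$ is faithful.
\end{lemma}

\begin{proof}
By (\ref{refl}), multiplying a row vector $y$ on the right by $s_i$ adds $2dy_i$ to the entry at each neighbor of $i$ and then changes the sign of $y_i$. Call this {\it firing} $i$. Choose a shortest word for $w$, start with $y=x$, and fire the letters of the word from left to right, ending at $y=x\sigma(w)$. We claim that $y_i\geq 1$ whenever a vertex $i$ is about to be fired. This suffices: every vertex has a neighbor, so each firing then increases $S(y)$ by at least $2d-2$.

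Suppose that $i$ is about to be fired, and that the claim held at all earlier firings. Then, up to now,
\begin{itemize}
\item[(a)] an entry has decreased only when its own vertex was fired;
\item[(b)] for each edge $j\sim k$, the sum $y_j+y_k$ has never decreased, and so has always been at least $2$.
\end{itemize}
For (b), note that firing $j$ changes this sum by $(2d-2)y_j>0$, that the same goes for $k$, and that (a) covers all other firings.

If $i$ has not been fired before, then $y_i\geq x_i\geq 1$ by (a). Otherwise, some neighbor $j$ of $i$ has been fired since the last firing of $i$; if not, two occurrences of $\gamma_i$ could be commuted together and cancelled, shortening the word. Just after that firing of $j$ we had $y_j<0$, and hence $y_i>2$ by (b). By (a), the entry $y_i$ has not decreased since then. This proves the claim.
\end{proof}

Call a plane $P\subset\R^n$ {\it hyperbolic} if $B(v,v)$ takes both signs on $P$. For instance, $\langle e_i,e_j\rangle$ is hyperbolic when $i\sim j$, because
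\begin{equation}\label{signs}
B(e_i-e_j,e_i-e_j)=2+2d>0,\qquad B(e_i+e_j,e_i+e_j)=2-2d<0.
\end{equation}
In particular, $G\cong\mathrm{O}(p,q)$ with $p,q\geq 1$ and $p+q=n$. For any hyperbolic plane $P$ we have $\R^n=P\oplus P^\perp$. Let $T_P\subset G$ be the group of elements of determinant $1$ that fix $P^\perp$ pointwise. In a basis of $P$ made of isotropic vectors, $T_P$ is the group of matrices $\mathrm{diag}(\lambda,\lambda^{-1})$, $\lambda\in\R^*$. So $T_P$ is unbounded, and every infinite subset of $T_P$ is Zariski-dense in it, since a nonzero Laurent polynomial has finitely many roots.

\begin{lemma}\label{dense}
The Zariski closure $H$ of $\sigma(W)$ in $G$ is all of $G$.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak{g}$ of $G$ consists of the matrices $XM$ with $X$ skew-symmetric. Setting $u\wedge v=(uv^T-vu^T)M$, we see that the $e_i\wedge e_j$ with $i\neq j$ span $\mathfrak{g}$, and that $g(u\wedge v)g^{-1}=gu\wedge gv$ for $g\in G$. We show that $e_i\wedge e_j$ lies in the Lie algebra $\mathfrak{h}$ of $H$, by induction on the distance from $i$ to $j$ in $\Sigma$.

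If $i\sim j$, let $P=\langle e_i,e_j\rangle$. The element $s_is_j\in T_P$ sends $e_j$ to $-e_j-2de_i\neq\pm e_j$, so it has $\lambda\neq\pm1$ and is of infinite order. Hence $T_P\subset H$. As $e_i\wedge e_j$ vanishes on $P^\perp$, the one-parameter group it generates lies in $T_P$, and so $e_i\wedge e_j\in\mathfrak{h}$.

If the distance is at least $2$, let $k$ be a neighbor of $j$ that is closer to $i$. Then $e_i\wedge e_k\in\mathfrak{h}$ by induction. Since $s_j\in H$, the algebra $\mathfrak{h}$ also contains
\[
s_j(e_i\wedge e_k)s_j^{-1}=e_i\wedge e_k+2d\,e_i\wedge e_j,
\]
and therefore contains $e_i\wedge e_j$.

Thus $\mathfrak{h}=\mathfrak{g}$. The special orthogonal group of $B$ is Zariski-connected, so it is contained in $H$. Finally, $s_1\in H$ has determinant $-1$, whence $H=G$.
\end{proof}

We now choose $d$. Let $K\subset\R$ be a real quadratic field with ring of integers $\mathcal{O}_K$ and nontrivial automorphism $\tau$. We use the following case of the theorems of Borel--Harish-Chandra \cite{BHC} and Mostow--Tamagawa \cite{MT}: {\it if $M\in\mathrm{M}_n(K)$ is symmetric and $\tau(M)$ is positive-definite, then the elements of $\mathrm{GL}_n(\mathcal{O}_K)$ that preserve the form $M$ constitute a uniform arithmetic lattice in the real orthogonal group of $M$.}

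Take $K=\mathbb{Q}(\sqrt2)$ and $d=(1+\sqrt2)^n$. Then $|\tau(d)|<2^{-n}<1/n$, while the eigenvalues of $A$ have absolute value less than $n$. So $\tau(M)=I-\tau(d)A$ is positive-definite. It follows that $M$ is invertible, as we required, and that $\Gamma=G\cap\mathrm{GL}_n(\Z[\sqrt2])$ is a uniform arithmetic lattice in $G$. By (\ref{refl}), it contains $\sigma(W)$.

\begin{remark}
Conjugating $M$ to a definite form is the idea that Douba adapted from Agol; see \cite[Remark~3]{Dou}. Lemma~\ref{growth} is a quantitative version, for right-angled groups, of the faithfulness theorem of Tits and Vinberg \cite{Bou,Vin}, and firing is the move in the numbers game of Mozes \cite{Moz} and Eriksson (see \cite[Section~4.3]{BB}). The proof of Lemma~\ref{dense} follows that of Benoist--de la Harpe \cite{BdlH} as outlined in \cite{Dou}, with one conjugation in place of the check that the edges of $\Sigma$ give generators of the Lie algebra; for a more general density theorem, see \cite{ADLM}.

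The idea of considering the stabilizer of a vector with positive entries, used below, goes back to an exercise of Bourbaki \cite[Chapter~V, \S4, Exercise~12]{Bou}, worked out by Singh \cite{Sin}. There, Tits's theorem and Haar measure are used to show that the standard geometric representation ($d=1$ in our setting) can yield a lattice only in signature $(n-1,1)$. Lemma~\ref{growth} lets us do without these tools, and since $d>1$ no signature is exceptional.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{growth} and \ref{dense}, the group $\sigma(W)\subset\Gamma$ is isomorphic to $W$ and Zariski-dense in $G$. It remains to see that its index in $\Gamma$ is infinite.

By (\ref{signs}) and continuity, the plane $P=\langle e_1-e_2,\ e_1+e_2-\epsilon e_3\rangle$ is hyperbolic for some $\epsilon\in(0,1)$. The row vector
\[
x=(1,\,1,\,2/\epsilon,\,1,\ldots,1)
\]
has all entries at least $1$ and vanishes on $P$. Each $t\in T_P$ preserves $P$ and fixes $P^\perp$ pointwise, so $xt=x$.

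If the index were finite, then, $\Gamma$ being uniform, we would have $G=\sigma(W)C$ for some compact set $C\subset G$. Write $t\in T_P$ as $\sigma(w)c$ with $w\in W$ and $c\in C$. Then $x\sigma(w)=xtc^{-1}=xc^{-1}$ is bounded independently of $t$, and by Lemma~\ref{growth} so is $\ell(w)$. Hence finitely many translates of $C$ cover the unbounded group $T_P$, which is impossible.
\end{proof}

The proof applies unchanged to any real quadratic field $K$ and any $d\in\mathcal{O}_K$ such that $d>1$ and $I-\tau(d)A$ is positive-definite. It therefore covers all the lattices constructed in \cite{Dou}.

\begin{example}
Let $\Sigma$ be the $5$-cycle. Its complement is again a $5$-cycle, so $W$ is the reflection group of a right-angled hyperbolic pentagon (compare \cite[Example~4]{Dou}). The eigenvalues of $A$ are $2$ and, twice each, $(-1\pm\sqrt5)/2$. Since $\sqrt2-1<1/2$, we may take $d=1+\sqrt2$, and then $M$ has signature $(2,3)$. The five reflections (\ref{refl}) thus generate a thin copy of the pentagon group in the uniform lattice $G\cap\mathrm{GL}_5(\Z[\sqrt2])$ of $G\cong\mathrm{O}(2,3)$.
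\end{example}

\end{document}
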